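\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\def\A{\mathbf A}\def\R{\mathbf R}\def\Q{\mathbf Q}\def\Z{\mathbf Z}
\def\PP{\mathbf P}\def\gm{\mathbf G_m}\def\e{\mathbf e}
\def\fa{\mathfrak a}\def\fo{\mathfrak o}\def\fd{\mathfrak d}
\def\cT{\mathcal T}\def\cX{\mathcal X}\def\cZ{\mathcal Z}\def\cO{\mathcal O}
\def\XX{\mathsf X}\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Br}{Br}

\begin{document}
\title[Manin's conjecture on toric bundles]{Going up and going down\\ for Manin's conjecture on toric bundles}
\author{Claude}
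\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a smooth projective variety over a number field $F$, and let $H_L$ be the height attached to a big line bundle $L$ with an adelic metric. For a subset $V^\circ\subset V(F)$, put
\[ N(L,H)=\#\{x\in V^\circ\,;\,H_L(x)\le H\}. \]
When $V$ is close to being Fano and $V^\circ$ omits a suitable closed or thin subset, the conjectures of \cite{FMT,BM} predict that
\begin{equation}\tag{$*$}\label{BM}
N(L,H)\sim\Theta(L)\,H^{a(L)}(\log H)^{b(L)-1},\qquad \Theta(L)>0 .
\end{equation}
The constant was described by Peyre \cite{P95} for $L=\omega_V^{-1}$, and by Batyrev and Tschinkel \cite{BT2} in general. Such formulas are known for flag varieties \cite{FMT}, hypersurfaces in many variables \cite{Bi,Sk}, toric varieties \cite{BT1}, and compactifications of vector groups \cite{CLT3} and of many other homogeneous spaces \cite{TTT}.

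This paper concerns \emph{toric bundles}. These are the varieties $Y=T\times^GX$, where $G$ is a torus, $T$ is a $G$-torsor over a variety $B$, and $X$ is a smooth projective toric variety under $G$. Strauch and Tschinkel \cite{ST} treated bundles over flag varieties. Chambert-Loir and Tschinkel \cite[\S5.2]{CLT2} then proved a going-up theorem over a general base, for split $G$ and the canonical metrics on the fibres. They assume that the effective cone of $B$ is polyhedral. They assume that the Arakelov $L$-functions of $T$, twisted by all unramified Hecke characters of $G$, continue meromorphically, with bounds in vertical strips that are uniform in the character. Finally they assume that the height zeta function of $B$ converges and satisfies
\begin{equation}\tag{$**$}\label{abel}
\lim_{s\to0^+}s^{\operatorname{rk}\Pic B}\,Z_B(\omega_B^{-1}+s\alpha)=\tau(B)\,\XX_B(\alpha)
\end{equation}
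for every big class $\alpha$, where $\XX_B$ is the characteristic function of the effective cone. They obtain \eqref{BM} for $\omega_Y^{-1}$, with a power saving. For other line bundles they give an upper bound and leave open the non-vanishing of the constant.

We first show that \emph{the real limit \eqref{abel} alone implies the Manin--Peyre formula for $Y$} (Corollary~\ref{cor:split}). No $L$-function, analytic continuation or condition on the cone is needed. Theorem~\ref{th:up} extends this to all tori, split or not, to torsors that need not be Zariski locally trivial, and to all adelic metrics. Its hypothesis, called (M), is \eqref{abel} with test functions inserted.

This hypothesis cannot be weakened. Under a mild condition, which holds outside a closed subset when the effective cone is finitely generated, we prove a going-down theorem: \emph{the Manin--Peyre formula with equidistribution holds for all toric bundles over $B$ if and only if $B$ satisfies \textup{(M)}} (Theorem~\ref{th:down}). In particular, counts with a single height on the bundles determine the joint distribution of all heights on the base, on the logarithmic scale.

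For other line bundles we use a stronger counting hypothesis (R), and show that it too passes from $B$ to $Y$. It gives \emph{the formula \eqref{BM}, with a positive constant, for every big line bundle on $Y$}. Its quantitative form gives meromorphic continuation and a power saving (Theorem~\ref{th:all}). For example, \eqref{BM} holds unconditionally for every big line bundle on every toric bundle over a smooth hypersurface in Birch's range. We do not prove that (R) is necessary, or that it follows from the hypotheses of \cite{CLT2}. We give a formula for $\Theta(L)$, but compare it with the conjectural constant only for $L=\omega_Y^{-1}$.

Twisted products are defined in \cite{CLT1} for any linear group, and one would like a going-up theorem in that generality. There is none. We construct \emph{a $\PP^2$-bundle over a toric surface, with big anticanonical class, on which \eqref{BM} fails outside every thin set} (Theorem~\ref{th:counter}). Lehmann and Tanimoto \cite{LT} recently obtained a failure of \eqref{BM} from a non-thin set of $(-1)$-curves on a rational surface, and we use the same mechanism. In their example the accumulation already occurs on the base, whereas here both the base and the fibre are toric.

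We replace Fourier analysis on $G$ by the descent method of Salberger \cite{Sal} and Peyre \cite{P98,P01}. A universal torsor of $Y$ is the product of a universal torsor of $B$ and an open subset of affine space, so the fibres can be counted uniformly. Counting with all heights at once was proposed by Peyre \cite{P21}. For toric varieties, related arguments appear in \cite{San,Bo1}, and the passage from boxes to the anticanonical height appears in \cite{Bo2,TTT}. Section~\ref{s:analysis} contains the analysis needed for general line bundles. Section~\ref{s:torsors} deals with universal torsors and toric varieties, Section~\ref{s:bundles} with toric bundles, and Section~\ref{s:counter} with the counterexample.

\section*{Notations and conventions}

We write $\A$ for the adeles of $F$, with the Haar measure for which $\A/F$ has volume $1$. A variety $V$ is \emph{almost Fano} if it is smooth, projective and geometrically integral, $H^1(V,\cO)=H^2(V,\cO)=0$, $\Pic\bar V$ is torsion-free and $\omega_V^{-1}$ is big. We always assume $V(F)\neq\emptyset$, and we allow $V$ to be a point.

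Put $\fa_V=\Hom(\Pic V,\R)$ and $r_V=\dim\fa_V$. The lattice dual to $\Pic V$ has covolume $1$. Divisor classes are linear forms on $\fa_V$, and $\kappa_V$ is the anticanonical class. Let $\Lambda_V$ be the open cone of big classes and $C_V\subset\fa_V$ the closed dual cone. The fibres of a surjective linear map carry the quotient measure. Thus, for $\alpha\in\Lambda_V$ and $r_V\geq1$,
\[ \XX_V(\alpha)=\int_{C_V}e^{-\alpha(u)}\,du=(r_V-1)!\,\vol(C_V\cap\{\alpha=1\}). \]

Adelic metrics are continuous and come from a model at almost all places. A metric is called \emph{Lipschitz} if it is locally Lipschitz at the infinite places and locally constant at the finite ones.

\section{Families of measures indexed by a cone}\label{s:analysis}

The theorem of this section is used only in the proof of Theorem~\ref{th:count}.

\subsection{Statement of the theorem}

Let $\fa$ be a Euclidean space of dimension $r$. Let $C\subset\fa$ be a closed polyhedral cone with non-empty interior which contains no line. For $u$ in a face $\Phi$ of $C$, let $d_\Phi(u)$ be the distance from $u$ to the relative boundary of $\Phi$, with $d_{\{0\}}(0)=\infty$. The function $d_\Phi$ is superadditive. We write $\langle\Phi\rangle$ for the span of $\Phi$.

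Let $\cZ$ be a finite disjoint union of spaces $\cT(\A)$, where each $\cT$ is a smooth $F$-variety. A \emph{test space} is the space of functions $f_\infty\otimes\mathbf 1_U$ on one of the $\cT(\A)$, where $U$ is a fixed compact open set of finite adelic points and $f_\infty$ is Lipschitz with support in a fixed compact set. We give it the Lipschitz norm $\|f\|$, which includes the supremum.

\begin{defi}\label{def:reg}
A vaguely continuous family $(\nu_u)_{u\in\fa}$ of positive Radon measures on $\cZ$ is \emph{$C$-regular} if:
\begin{enumerate}
\item[(a)] for every compact $K$, the function $u\mapsto\nu_u(K)$ is bounded and vanishes outside a translate of $C$;
\item[(b)] for every face $\Phi$ and every $z\in\fa$, the measure $\nu_{z+u}$ converges vaguely to a measure $\nu_{\Phi,z}$ when $u\in\Phi$ and $d_\Phi(u)\to\infty$.
\end{enumerate}
It is \emph{exponentially $C$-regular} if moreover, for every test space, there are $c,\delta>0$ such that
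\[ |\nu_{z+u}(f)-\nu_{\Phi,z}(f)|\le c\,\|f\|\,e^{c|z|-\delta d_\Phi(u)} \]
for all $f$ in this space and all $\Phi$, $z$ and $u\in\Phi$.
\end{defi}

The measure $\nu_{\Phi,z}$ depends only on $z$ modulo $\langle\Phi\rangle$. We call $\nu_{C,0}$ the \emph{interior limit}.

\begin{lemm}\label{lem:stab}
\textup{(a)} The tensor product of a $C$-regular family and a $C'$-regular family is $(C\times C')$-regular, and its limits are the products of the limits.

\textup{(b)} If a subspace $\fa'$ meets the interior of $C$, then the restriction to $\fa'$ of a $C$-regular family is $(C\cap\fa')$-regular, with the same interior limit.

Both operations preserve exponential regularity.
\end{lemm}
\begin{proof}
(a) The faces are the products $\Phi\times\Phi'$, and $d_{\Phi\times\Phi'}=\min(d_\Phi,d_{\Phi'})$. Vague convergence passes to products. For the rate, split $U$ into finitely many products and replace the two measures by their limits one after the other.

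(b) Any translate of $C$ lies in a translate by a vector of $\fa'$, which gives the first condition. Let $\Phi'\ne\{0\}$ be a face of $C\cap\fa'$, and let $\Phi$ be the smallest face of $C$ containing it. A unit vector $v$ in the relative interior of $\Phi'$ lies in that of $\Phi$. For $u\in\Phi'$ we have $u-d_{\Phi'}(u)v\in\Phi'$. Hence $d_\Phi(u)\ge d_{\Phi'}(u)\,d_\Phi(v)$, and the other assertions follow.
\end{proof}

Choose a vector $v_\Phi$ in the relative interior of each non-zero face $\Phi$.

\begin{theo}\label{th:analysis}
Let $(\nu_u)$ be a $C$-regular family.

\textup{(a)} Let $\ell$ and $\epsilon$ be linear forms with $\ell>0$ on $C\setminus\{0\}$ and $\epsilon\ge0$ on $C$. Assume that $\Phi=C\cap\ker\epsilon$ has dimension $k\ge1$. For $f\in C_c(\R\times\cZ)$, put $\bar f=\int f(y,\cdot)\,dy$. Then
\begin{multline*}
\lim_{t\to+\infty}t^{1-k}\int_\fa e^{-\epsilon(u)}\,\nu_u\bigl(f(\ell(u)-t,\cdot)\bigr)\,du\\
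=\vol(\Phi\cap\{\ell=1\})\int_{\fa/\langle\Phi\rangle}e^{-\epsilon(z)}\,\nu_{\Phi,z}(\bar f)\,dz ,
\end{multline*}
and the last integral converges absolutely.

\textup{(b)} Assume that the family is exponentially regular, and fix a test space. There is $\delta>0$ such that, for $f$ in this space, the function
\[ \lambda\longmapsto\prod_{\Phi\neq\{0\}}\lambda(v_\Phi)\int_\fa e^{-\lambda(u)}\,\nu_u(f)\,du \]
extends holomorphically to the tube where $\operatorname{Re}\lambda(v_\Phi)>-\delta$ for all $\Phi$. It is $\ll\|f\|(1+|\lambda|)^{O(1)}$ there when $\operatorname{Re}\lambda$ is bounded. The integral itself has at most simple poles, along the hyperplanes $\lambda(v_\Phi)=0$ with $\dim\Phi=1$.
\end{theo}

\subsection{Proof of the theorem}

(a) Choose a complement $\mathfrak b\subset\ker\ell$ of $\langle\Phi\rangle$. Write $u=z+(t+y)v$, with $z\in\mathfrak b$, $v\in\langle\Phi\rangle$ and $\ell(v)=1$. Only bounded $y$ contribute, and $du=(t+y)^{k-1}dz\,dy\,dv$.

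Expanding a vector of $C$ in generators shows that its distance to $\Phi$ is bounded by a constant times its image under $\epsilon$. By \ref{def:reg}(a), there are therefore constants with $\operatorname{dist}(u,\Phi)\le c_1\epsilon(z)+c_2$ on the support of the integrand. For large $t$ this gives $e^{-\epsilon(z)}\ll e^{-c_3|z|}$ with $c_3>0$, and $|v|\ll1+|z|$. So dominated convergence applies. If $v$ is in the relative interior of $\Phi$, then $\nu_u(f(y,\cdot))$ tends to $\nu_{\Phi,z}(f(y,\cdot))$. If $v\notin\Phi$, it is eventually zero. This proves (a).

(b) After a translation, we may assume that $\nu_u(f)$ vanishes outside $C$. Up to sets of measure zero, $C$ is the disjoint union of the simplicial cones spanned by $v_{\Phi_1},\dots,v_{\Phi_r}$, where $\Phi_1\subset\dots\subset\Phi_r$ runs over the complete flags of non-zero faces. Fix a flag. For $t\in\R_+^r$ put $\psi(t)=\nu_{\sum t_iv_{\Phi_i}}(f)$, and extend $\psi$ by zero. For $0<\eta\le1$, let $\nabla_i\psi(t)=\psi(t)-\psi(t_1,\dots,t_i-\eta,\dots,t_r)$.

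Apply the definition to the face $\Phi_i$, with $u=\sum_{j\le i}t_jv_{\Phi_j}$ and $z=\sum_{j>i}t_jv_{\Phi_j}$. Since $d_{\Phi_i}(u)\gg t_i$, we get constants $c_1,\delta_1>0$ such that
\[ \nabla_i\psi(t)\ll\|f\|\exp\Bigl(c_1\sum_{j>i}t_j-\delta_1t_i\Bigr). \]
(For $t_i\le1$ this is just the boundedness of $\psi$.) The function $g=\nabla_1\cdots\nabla_r\psi$ satisfies all these bounds. Now $\max_i(\delta_1t_i-c_1\sum_{j>i}t_j)$ is homogeneous, and it is positive on $\R_+^r\setminus\{0\}$, as one sees from the last non-zero coordinate. Hence $g(t)\ll\|f\|e^{-2\delta\sum t_i}$ for some $\delta>0$, uniformly in $\eta$.

Put $\lambda_i=\lambda(v_{\Phi_i})$. The Laplace transforms satisfy
\[ \hat\psi(\lambda)\prod_i\lambda_i=\hat g(\lambda)\prod_i\frac{\lambda_i}{1-e^{-\eta\lambda_i}} . \]
The right side is holomorphic and $O(\|f\|\eta^{-r})$ when $\operatorname{Re}\lambda_i>-\delta$ and $|\lambda_i|<1/\eta$ for all $i$. As $\eta$ is arbitrary, this gives the continuation and the bound. Finally, the direction of $v_\Phi$ can be changed when $\dim\Phi\ge2$, so the corresponding hyperplane is not polar.\qed

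\section{Universal torsors and toric varieties}\label{s:torsors}

\subsection{Preliminaries}

For an $F$-torus $S$, let $\fa_S$ be the real dual of the group of $F$-characters. Define $\deg:S(\A)\to\fa_S$ by $\chi(\deg s)=\log|\chi(s)|$. The group $\ker(\deg)/S(F)$ is compact. The map $\deg$ has a section $\e$, functorial in $S$: for an $F$-cocharacter $\lambda$ and $t\in\R$, the element $\e(t\lambda)$ equals $\lambda(e^{t/[F:\Q]})$ at the infinite places and $1$ elsewhere.

Let $V$ be almost Fano, and let $S_V$ be the torus with character group $\Pic\bar V$, so that $\fa_{S_V}=\fa_V$. We normalize universal torsors $\cT\to V$ so that sections of $L$ are functions of weight $L$ on $\cT$. We use the following facts from \cite{CTS,Sko}. Up to isomorphism, finitely many universal torsors have an adelic point. A rational point of $V$ lifts to exactly one of them. An adelic point lifts to one of them if and only if it lies in $V(\A)^{\Br_1}$, and it then lifts to $\#\ker^1(F,S_V)$ of them, where $\ker^1$ is the Tate--Shafarevich group. Put
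\[ \cZ_V=\coprod_\cT\cT(\A),\qquad\Omega_V=\cZ_V/S_V(F). \]
We call the spaces $\cT(\A)/S_V(F)$ the \emph{components} of $\Omega_V$, and we regard $V(F)$ as a subset of $\Omega_V$.

A \emph{system of heights} is a choice of adelic metrics on a basis of $\Pic(V)_\Q$. A point $\xi\in\cT(\A)$ gives an adelic vector $\xi_L$ of $L^{-1}$, and we define $h:\Omega_V\to\fa_V$ by $L(h(\xi))=\sum_v\log\|\xi_L\|_v$. Then $h(s\xi)=h(\xi)+\deg s$, and $H_L=e^{L\circ h}$ on $V(F)$. The group $S_V(\A)$ acts freely and properly on $\cT(\A)$. The quotient is open and closed in $V(\A)$, because $\cT(\fo_v)\to V(F_v)$ is onto for almost all $v$, by Lang's theorem and Hensel's lemma. It follows that $h$ is proper.

Each $\cT$ has a nowhere vanishing form of top degree, unique up to $F^*$, and this form has weight $\kappa_V$. It defines a measure $m_V$ on $\cZ_V$, without convergence factors. The measure $\omega^V=e^{-\kappa_V\circ h}m_V$ is $S_V(\A)$-invariant, and we also view it on $\Omega_V$. So for every continuous $\e(\fa_V)$-invariant function $\varphi$ on $\Omega_V$ there is a number $\tau_V(\varphi)$ with
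\[ \int_{\Omega_V}\varphi\cdot(\psi\circ h)\,d\omega^V=\tau_V(\varphi)\int_{\fa_V}\psi\qquad(\psi\in C_c(\fa_V)). \]

\begin{lemm}[Salberger \cite{Sal}, Peyre \cite{P98}]\label{lem:tam}
If $\varphi$ is a continuous function on $V(\A)$, then $\tau_V(\varphi)$ is $\#H^1(F,\Pic\bar V)$ times the integral of $\varphi$ over $V(\A)^{\Br_1}$ for Peyre's Tamagawa measure.
\end{lemm}
\begin{proof}
At each place, $\omega^V$ is composed of Peyre's measure on the base and the measure of an invariant form of $S_V$ on the fibres. The convergence factors for $V$ and for $S_V$ are inverse to each other. So the product defining $m_V$ converges, and $\omega^V$ is composed of the two Tamagawa measures. By Ono's formula \cite{Ono}, the volume of $\ker(\deg)/S_V(F)$ is $\#H^1(F,\Pic\bar V)/\#\ker^1(F,S_V)$. It remains to sum over the torsors.
\end{proof}

We put $\tau(V)=\tau_V(1)$.

\subsection{Three forms of the conjecture}

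Fix $V^\circ\subset V(F)$, and write $r=r_V$ and $\kappa=\kappa_V$. We say that $V^\circ$ satisfies (MP), the Manin--Peyre formula with equidistribution, if
\begin{equation}\label{eq:MP}
\sum_{x\in V^\circ,\ H_\kappa(x)\le H}\varphi(x)=\bigl(\tau_V(\varphi)+o(1)\bigr)\frac{\XX_V(\kappa)}{(r-1)!}\,H(\log H)^{r-1}
\end{equation}
for every continuous function $\varphi$ on $V(\A)$.

A real continuous function on $\Omega_V$ is \emph{local} if it is invariant under $\e(\fa_V)$ and under $S_V(F_v)$ for almost all $v$. Local functions are bounded, and they include the continuous functions on $V(\A)$. There are no others if $\ker^1(F,S_V)=0$ and $S_V$ has weak approximation, since a local function is then $S_V(\A)$-invariant. This is the case when $\Pic\bar V$ is a direct summand of a permutation module.

\begin{defi}
Put $Z_V(\varphi;\lambda)=\sum_{x\in V^\circ}\varphi(x)e^{-\lambda(h(x))}$. A local function $\varphi$ \emph{has mean $c$} on $V^\circ$ if, for every $\alpha\in\Lambda_V$, the series $Z_V(\varphi;\kappa+\alpha)$ converges absolutely and
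\[ \lim_{s\to0^+}s^rZ_V(\varphi;\kappa+s\alpha)=c\,\XX_V(\alpha). \]
We say that $V^\circ$ satisfies (M) if every local function $\varphi$ has mean $\tau_V(\varphi)$.
\end{defi}

Thus \eqref{abel} is the case $\varphi=1$. Changing the system of heights changes $h$ by a continuous function on $V(\A)$, so (M) does not depend on it.

\begin{defi}
For $u\in\fa_V$, define a measure on $\cZ_V$ by
\[ \nu^V_u=e^{-\kappa(u)}\sum_\xi\delta_{\e(-u)\xi}, \]
where $\xi$ runs over the rational points of the universal torsors that lie above $V^\circ$. We say that $V^\circ$ satisfies (R) if $C_V$ is polyhedral and this family is $C_V$-regular with interior limit $m_V$. It satisfies (R$^+$) if the family is moreover exponentially regular.
\end{defi}

These are Radon measures by Northcott's theorem. When $r=1$, condition (R) only says that $\nu^V_u\to m_V$ as $u\to+\infty$.

Since $\Omega_V/\e(\fa_V)$ is compact, there is a finite sum $f_1\ge0$ of elements of test spaces such that $\int_{\fa_V}\sum_{\gamma\in S_V(F)}f_1(\e(-u)\gamma\xi)\,du>0$ for all $\xi$. Let $f_0$ be the quotient of $f_1$ by this average. It is again a finite sum of elements of test spaces, and its own average is $1$.

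\begin{theo}\label{th:count}
Assume that $\dim V>0$ and that $V^\circ$ satisfies \textup{(R)}. Let $L$ be a big line bundle with an adelic metric, which we include in the system of heights, and let $\ell$ be its class. Put $a=a(L)$, $\epsilon=a\ell-\kappa$ and $\Phi=C_V\cap\ker\epsilon$, so that $b(L)=\dim\Phi$. Then \eqref{BM} holds with
\[ \Theta(L)=\frac{\vol(\Phi\cap\{\ell=1\})}{a}\int_{\fa_V/\langle\Phi\rangle}e^{-\epsilon(z)}\,\nu^V_{\Phi,z}(f_0e^{-a\ell\circ h})\,dz>0 . \]
For $L=\omega_V^{-1}$ this is Peyre's constant $\tau(V)\XX_V(\kappa)/(r-1)!$.

Assume \textup{(R$^+$)} and that the metrics are Lipschitz. Then $Z_V(1;\kappa+\lambda)$ extends meromorphically to the tube over a neighbourhood of $\overline{\Lambda}_V$, with at most simple poles along the facets of $\Lambda_V$. Moreover
\[ N(L,H)=H^aP(\log H)+O(H^{a-\delta}) \]
for some $\delta>0$ and some polynomial $P$ of degree $b(L)-1$.
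\end{theo}
\begin{proof}
Let $\psi\in C_c(\R)$, $f'=f_0e^{-a\ell\circ h}$ and $f(y,\xi)=f'(\xi)\psi(\ell(h(\xi))+y)$. Inserting the average of $f_0$ gives
\[ \sum_{x\in V^\circ}H_L(x)^{-a}\psi(\log H_L(x)-t)=\int_{\fa_V}e^{-\epsilon(u)}\nu_u^V\bigl(f(\ell(u)-t,\cdot)\bigr)\,du . \]
The right side is finite, and zero for $t$ near $-\infty$. Theorem~\ref{th:analysis}(a) and Lemma~\ref{lem:onevar} give the asymptotic formula. If $z\in C_V$ is far enough from the boundary, then $\nu^V_{z+u}(f')\ge\frac12m_V(f')>0$ for all $u\in\Phi$. Hence $\Theta(L)>0$. For $\ell=\kappa$ we have $\Phi=C_V$ and $m_V(f')=\omega^V(f_0)=\tau(V)$.

In the same way,
\[ Z_V(1;\kappa+\lambda)=\int_{\fa_V}e^{-\lambda(u)}\,\nu^V_u(f_0e^{-(\kappa+\lambda)\circ h})\,du . \]
For Lipschitz metrics, $f_0e^{-(\kappa+\lambda)\circ h}$ is a finite sum of holomorphic families in fixed test spaces, of norm $O(1+|\lambda|)$ in vertical strips. Theorem~\ref{th:analysis}(b) gives the continuation. Now take $\lambda=\epsilon+(s-a)\ell$. As $\epsilon\ge0$ and $\ell>0$ on $C_V\setminus\{0\}$, the Dirichlet series $Z_V(1;s\ell)$ is meromorphic in a half-plane $\operatorname{Re}s>a-\delta_0$. Its only pole there is $s=a$, and it has polynomial growth in vertical strips. For a Dirichlet series with non-negative coefficients, these properties imply an expansion of the stated form for some $\delta>0$ (Landau's theorem, see \cite[Appendix~A]{CLT2}). The first part determines the degree of $P$.
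\end{proof}

\subsection{Toric varieties}\label{ss:toric}

Let $G$ be an $F$-torus of positive dimension and $X\supset G$ a smooth projective toric variety. Let $(D_j)_{j\in J}$ be its boundary divisors over $F$, and let $F_j$ be the field of definition of a geometric component of $D_j$. Put
\[ W=\prod_j\operatorname{Res}_{F_j/F}\mathbb A^1,\qquad Q=\prod_j\operatorname{Res}_{F_j/F}\gm . \]
Cox's construction gives an exact sequence $1\to S_X\to Q\xrightarrow{q}G\to1$. The map $q$ extends to a universal torsor $q:\cX\to X$, with $q^{-1}(G)=Q$. Here $\cX\subset W$ is open, and its complement is geometrically a union of coordinate subspaces of codimension at least $2$. We identify $\fa_Q$ with $\R^J$ by the norm characters. For $w\in\R^J$, define a measure on $\cX(\A)$ by
\[ \nu^\cX_w=e^{-\sum w_j}\sum_{x\in Q(F)}\delta_{\e(-w)x}. \]

\begin{prop}\label{prop:lattice}
This family is exponentially $\R_+^J$-regular. Its interior limit is the restriction $dx$ of the Haar measure of $W(\A)$ for which $W(F)$ has covolume $1$.
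\end{prop}
\begin{proof}
Let $\mathfrak c$ be a fractional ideal of $F_j$. Its non-zero elements have archimedean size $\gg(N\mathfrak c)^{1/[F_j:\Q]}$. A packing argument then gives, for a compact set $K\subset F_j\otimes\R$,
\begin{equation}\label{eq:pack}
\#\{x\in\mathfrak c\setminus\{0\}\,;\,e^{-t/[F_j:\Q]}x\in K\}\ll_K e^t/N\mathfrak c ,
\end{equation}
uniformly in $t$ and $\mathfrak c$. This proves \ref{def:reg}(a).

Fix a test space. For a large finite set of places $\Sigma$ we have $U=U_\Sigma\times\prod_{v\notin\Sigma}\cX(\fo_v)$. Put $W'_v=W(\fo_v)\setminus\cX(\fo_v)$. For a squarefree ideal $\fd$ of $F$ prime to $\Sigma$, let
\[ U(\fd)=U_\Sigma\times\prod_{v\mid\fd}W'_v\times\prod_{v\nmid\fd,\ v\notin\Sigma}W(\fo_v),\qquad f_\fd=f_\infty\otimes\mathbf 1_{U(\fd)} . \]
Viewing $\nu_w^\cX$ on $W(\A)$, we have $\nu_w^\cX(f)=\sum_\fd\mu(\fd)\nu_w^\cX(f_\fd)$. At least two geometric coordinates of a point of $W'_v$ vanish modulo $v$. So $W'_v$ is covered by $O(1)$ ideals of the ring $W(\fo_v)$ of index at least $(Nv)^2$. By \eqref{eq:pack},
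\[ \nu^\cX_w(f_\fd)\ll\|f\|(N\fd)^{-3/2}. \]

Consider the face $\R_+^I$, where $I\subset J$ is non-empty, and put $t=\min_{j\in I}w_j$. The set $U(\fd)$ is a union of $\ll(N\fd)^{O(1)}$ congruence classes modulo an integer of size $O(N\fd)$. In each class, the sum over a variable $x_j$ with $j\in I$ is a Riemann sum of a Lipschitz function, and the other variables have bounded mass. Replacing these sums by integrals changes $\nu_w^\cX(f_\fd)$ by $O(\|f\|(N\fd)^ce^{-\delta t})$, uniformly in the other $w_j$. For $t\geq0$, the total error is therefore
\[ \ll\|f\|\sum_\fd\min\bigl((N\fd)^{-3/2},(N\fd)^ce^{-\delta t}\bigr)\ll\|f\|e^{-\delta't}. \]
This is the required rate, and vague convergence follows by density. For $I=J$ the limit is $\sum\mu(\fd)\int f_\fd\,dx=\int f\,dx$.
\end{proof}

\section{Application to fibrations in toric varieties}\label{s:bundles}

\subsection{The universal torsors of a toric bundle}\label{ss:geom}

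Let $B$ be almost Fano, let $G$ and $X$ be as in \S\ref{ss:toric}, and let $T\to B$ be a $G$-torsor with $T(F)\ne\emptyset$. By a \emph{toric bundle} we always mean a morphism $\pi:Y=T\times^GX\to B$ of this kind. Given $B^\circ\subset B(F)$, we put
\[ Y^\circ=\{y\in T(F)\,;\,\pi(y)\in B^\circ\}. \]
If $B^\circ$ has thin complement, so does $Y^\circ$.

We also write $D_j$ for the divisor $T\times^GD_j$. We recall the geometry of $Y$ from \cite[\S2]{CLT1}, applied over $\bar F$. The group $\Pic\bar Y$ is the quotient of $\Pic\bar B\oplus X^*(\bar Q)$ by $X^*(\bar G)$. The cone $\Lambda_Y$ is the image of $\Lambda_B\times\R_{>0}^J$, and $\kappa_Y=\kappa_B+\sum D_j$. In particular $Y$ is almost Fano.

Thus $\fa_Y$ is a subspace of $\fa_B\times\R^J$. We write its elements as $u=(u_B,u_J)$ with $u_J=(u_j)$, and we put
\[ \sigma(u)=\sum_ju_j,\qquad\min u=\min_ju_j . \]
Then $C_Y=\fa_Y\cap(C_B\times\R_+^J)$. The projection $\fa_Y\to\fa_B$ is onto, with kernel $\fa_X$, and we denote its fibre at $v$ by $\fa(v)$. A multiple of the class of a complete intersection curve in $X$ gives a vector $z_0\in\fa_X$ with $\min z_0\ge1$. Hence $\fa_Y$ meets the interior of $C_B\times\R_+^J$.

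Let $\theta:S_B\to G$ be dual to the type of $T$. The description of $\Pic\bar Y$ means that
\[ S_Y=\{(s,z)\in S_B\times Q\,;\,\theta(s)q(z)=1\}. \]

\begin{lemm}\label{lem:product}
Every universal torsor of $Y$ is isomorphic, over $B$ and $S_Y$-equivariantly, to $\cT\times\cX$ for some universal torsor $\cT$ of $B$. The inverse image of $T$ is $\cT\times Q$.
\end{lemm}
\begin{proof}
Let $\cT_0$ be the universal torsor of $B$ which is trivial at a chosen point of $\pi(T(F))$. The torsors $\theta_*\cT_0$ and $T$ have the same type and are trivial at this point. So there is a $\theta$-equivariant $B$-morphism $p:\cT_0\to T$. The map $(\xi,x)\mapsto[p(\xi),q(x)]$ makes $\cT_0\times\cX$ an $S_Y$-torsor over $Y$. Its type is the above identification of $X^*(\bar S_Y)$ with $\Pic\bar Y$, so it is universal. The other universal torsors are its twists by cocycles of $S_Y$. Twisting acts on the two factors separately, and $H^1(F,Q)=0$.
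\end{proof}

We fix such isomorphisms. They give a map $\Omega_Y\to\Omega_B$, equivariant for $S_Y\to S_B$, and $m_Y=m_B\otimes dx$ on each component. We use any system of heights on $Y$ which extends that of $B$. Since $\kappa_Y$ does not come from $B$, the metric on $\omega_Y^{-1}$ is arbitrary.

\subsection{Counting in the fibres}

Let $\Psi\in C_c(\Omega_Y)$. Choose $f\in C_c(\cZ_Y)$ whose sum over the orbits of $S_Y(F)$ is $\Psi e^{-\sigma\circ h}$, and put
\begin{equation}\label{eq:shriek}
\pi_!\Psi(\xi)=\sum_{\gamma\in S_B(F)}\int_{\cX(\A)}f(\gamma\xi,x)\,dx .
\end{equation}
Here and below, a sum over the components of $\cZ_Y$ lying above $\xi$ is understood. Unfolding shows that the continuous function $\pi_!\Psi$ is the density, with respect to $\omega^B$, of the image of the measure $\Psi\omega^Y$. So it does not depend on $f$, and $\pi_!$ commutes with the action of $S_Y(\A)$.

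Let $\varphi$ be a local function on $\Omega_Y$, and let $\xi\in\Omega_B$. The functional $\psi\mapsto\pi_!(\varphi\cdot\psi\circ h)(\xi)$ is a Radon measure on $\fa_Y$. It is supported on $\fa(h(\xi))$ and invariant under $\fa_X$. We can therefore define $\pi_*\varphi$ by
\begin{equation}\label{eq:star}
\pi_!(\varphi\cdot\psi\circ h)(\xi)=\pi_*\varphi(\xi)\int_{\fa(h(\xi))}\psi\qquad(\psi\in C_c(\fa_Y)).
\end{equation}

\begin{lemm}\label{lem:push}
\textup{(a)} The function $\pi_*\varphi$ is local, and $\tau_B(\pi_*\varphi)=\tau_Y(\varphi)$. The operator $\pi_*$ is positive, and it is linear over the local functions on $\Omega_B$. The function $\pi_*1$ is positive on the image of $\Omega_Y$, which is a union of components, and zero elsewhere.

\textup{(b)} If $G$ is split and $\varphi$ comes from $Y(\A)$, then $\pi_*\varphi$ comes from $B(\A)$. For the metrics of \cite{CLT2}, $\pi_*1=\tau(X)$.
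\end{lemm}
\begin{proof}
(a) If an element of $S_Y(\A)$ preserves $\varphi$, then its image preserves $\pi_*\varphi$. The map $\fa_Y\to\fa_B$ is onto. For almost all $v$ the map $\cX(F_v)\to X(F_v)$ is onto, hence so are $Q(F_v)\to G(F_v)$ and $S_Y(F_v)\to S_B(F_v)$. Thus $\pi_*\varphi$ is local. The other assertions follow directly from \eqref{eq:shriek} and \eqref{eq:star}.

(b) Here $q:Q\to G$ has a section, so $S_Y\simeq S_B\times S_X$. The fibre of $\Omega_Y\to\Omega_B$ at $\xi$ is then $\cX(\A)/S_X(F)=\Omega_X$, and $\Pic Y$ is an extension of $\Pic X$ by $\Pic B$. Apply Lemma~\ref{lem:tam} to $X$. It shows that $\pi_*\varphi(\xi)$ is the integral of $\varphi$ over the fibre of $Y(\A)\to B(\A)$, for the Tamagawa measure defined by the metric of $\omega_{Y/B}$. For the metrics of \cite{CLT2}, every local fibre is isometric to $X$.
\end{proof}

For $b\in B(F)$, consider the following signed measure on the affine space $\fa(h(b))$:
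\[ \rho_b=\sum_{y\in T_b(F)}\varphi(y)e^{-\sigma(h(y))}\delta_{h(y)}-\pi_*\varphi(b)\,\mathbf 1_{\{\min u\ge0\}}\,du . \]
The next estimate uses no hypothesis on the rational points of $B$.

\begin{prop}\label{prop:fibre}
Let $\psi\in C_c(\fa_X)$. There is a bounded Borel function $\eps:\R\to\R_+$, zero near $-\infty$ and tending to $0$ at $+\infty$, such that
\[ \Bigl|\int\psi(u'-u)\,d\rho_b(u')\Bigr|\le\eps(\min u) \]
for all $b\in B(F)$ and all $u\in\fa(h(b))$. The same $\eps$ can be used for a family of functions $\psi$ with a common compact support that is compact for the uniform norm.
\end{prop}
\begin{proof}
Extend $\psi$ to a function in $C_c(\fa_Y)$, and choose $f$ as above for $\Psi=\varphi\cdot\psi\circ h$. By Lemma~\ref{lem:product},
\[ \sum_{y\in T_b(F)}\varphi(y)e^{-\sigma(h(y))}\psi(h(y)-u)=\sum_\xi\nu^\cX_{u_J}\bigl(f(\e(-h(b))\xi,\cdot)\bigr), \]
where $\xi$ runs over the rational lifts of $b$. For the non-zero terms, $\e(-h(b))\xi$ lies in a fixed compact set $K$. Two such lifts differ by an element $\gamma\in S_B(F)$ with $\gamma K\cap K\ne\emptyset$. So the number of terms is bounded independently of $b$.

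The functions $f(\xi',\cdot)$, for $\xi'\in K$, form a compact family with a common compact support. By Proposition~\ref{prop:lattice}, the sum is bounded, and it vanishes when $\min u$ is near $-\infty$. When $\min u\to+\infty$, we may replace $\nu^\cX_{u_J}$ by $dx$, with an error tending to $0$ uniformly in $b$. The sum then becomes $\pi_!\Psi(\e(-h(b))b)=\pi_*\varphi(b)\int_{\fa_X}\psi$. This proves the first assertion. The second follows by approximating the family by a finite set, using the bound for $\varphi=1$ and a non-negative $\psi$.
\end{proof}

\subsection{The going-up theorem}

\begin{theo}\label{th:up}
Let $Y\to B$ be a toric bundle, and let $\varphi\ge0$ be a local function on $\Omega_Y$. Assume that $1$ has a mean on $B^\circ$, and that $\pi_*\varphi$ has mean $c$. Then $\varphi$ has mean $c$ on $Y^\circ$, and
\[ \sum_{y\in Y^\circ,\ H_{\kappa_Y}(y)\le H}\varphi(y)=\bigl(c+o(1)\bigr)\frac{\XX_Y(\kappa_Y)}{(r_Y-1)!}\,H(\log H)^{r_Y-1}. \]
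In particular, if $B^\circ$ satisfies \textup{(M)}, then $Y^\circ$ satisfies \textup{(M)} and \textup{(MP)}, for every adelic metric.
\end{theo}
\begin{proof}
Let $\ell\in\Lambda_Y$, and write $\ell(u)=\alpha(u_B)+\sum\lambda_ju_j$ with $\alpha\in\Lambda_B$ and all $\lambda_j>0$. For $\psi\in C_c(\R)$, we shall show that
\begin{equation}\label{eq:window}
\sum_{y\in Y^\circ}\frac{\varphi(y)}{H_{\kappa_Y}(y)}\psi(\ell(h(y))-t)=\Bigl(\frac{c\,\XX_Y(\ell)}{(r_Y-1)!}\int\psi+o(1)\Bigr)t^{r_Y-1}.
\end{equation}
Since $n\alpha-\kappa_B$ is big for large $n$, the series $Z_B(1;n\alpha)$ converges. So $\alpha\circ h$ takes values below a given bound at only finitely many points of $B^\circ$. Moreover $\min h$ is bounded below on $T(F)$, and $h$ is proper. Hence the sum in \eqref{eq:window} is finite, and it is empty for $t$ near $-\infty$. Lemma~\ref{lem:onevar} then turns \eqref{eq:window} into the first two assertions. The last one follows from Lemma~\ref{lem:push}.

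\emph{An average over the base.} Let $E:\R\to\R$ be a bounded Borel function, zero near $-\infty$, with a limit $E_\infty$ at $+\infty$. Let $\psi_1$ be a bounded Borel function with compact support. Put
\[ J_t(v)=\int_{\fa(v)}E(\min u)\,\psi_1(\ell(u)-t)\,du . \]
We claim that, if $g\ge0$ has mean $c_g$ on $B^\circ$, then
\begin{equation}\label{eq:claim}
t^{1-r_Y}\sum_{b\in B^\circ}\frac{g(b)}{H_{\kappa_B}(b)}J_t(h(b))\longrightarrow\frac{c_g\,E_\infty\,\XX_Y(\ell)}{(r_Y-1)!}\int\psi_1 .
\end{equation}
Choose a linear section $\varsigma$ of the surjection $u\mapsto(u_B,\ell(u))$, and let $\mathfrak k$ be its kernel. Then
\[ F_t(v):=t^{1-r_X}J_t(tv)=\int_\R\psi_1(y)\int_{\mathfrak k}E\bigl(t\min(\varsigma(v,1+y/t)+z)\bigr)\,dz\,dy . \]
On the support of the integrand, the vector $u=\varsigma(v,1+y/t)+z$ satisfies $u_j\ge-O(1/t)$ and $\sum\lambda_ju_j=1-\alpha(v)+O(1/t)$. For large $t$, it follows that $F_t(v)=0$ if $\alpha(v)>2$, and that $F_t(v)\ll(3-\alpha(v))^{r_X-1}$ otherwise. So $F_t\ll e^{-\alpha}$.

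No $u_j$ vanishes identically on the hyperplane $\ell=1$. So for almost every $v$, we have $\min(\varsigma(v,1)+z)\ne0$ for almost every $z$. For such $v$, dominated convergence gives
\[ \lim_{(t,v')\to(\infty,v)}F_t(v')=E_\infty\vol\{u\in\fa(v)\,;\,\ell(u)=1,\ \min u\ge0\}\int\psi_1 . \]
The integral of this volume over $v\in C_B$ is $\vol(C_Y\cap\{\ell=1\})$. Now \eqref{eq:claim} follows from Lemma~\ref{lem:karamata}, applied to the measure $\sum_b g(b)H_{\kappa_B}(b)^{-1}\delta_{h(b)}$.

\emph{Conclusion.} We have $H_{\kappa_Y}(y)=H_{\kappa_B}(\pi(y))e^{\sigma(h(y))}$. So the left side of \eqref{eq:window} is the sum of two terms. The first is the sum in \eqref{eq:claim} for $g=\pi_*\varphi$, $E=\mathbf 1_{\R_+}$ and $\psi_1=\psi$. It gives the main term. The second is
\[ \sum_{b\in B^\circ}H_{\kappa_B}(b)^{-1}\int\psi(\ell(u')-t)\,d\rho_b(u'). \]
Choose $\chi\in C_c(\fa_X)$ of integral $1$, and put $\psi^y(z)=\chi(z)\psi(\ell(z)+y)$. These functions form a compact family, and they vanish for $y$ outside a bounded interval $I$. For $u'\in\fa(h(b))$ we have
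\[ \psi(\ell(u')-t)=\int_{\fa(h(b))}\psi^{\ell(u)-t}(u'-u)\,du . \]
By Proposition~\ref{prop:fibre}, the integral against $\rho_b$ is therefore bounded by $J_t(h(b))$, formed with $E=\eps$ and $\psi_1=\mathbf 1_I$. By \eqref{eq:claim} with $g=1$, the second term is $o(t^{r_Y-1})$.
\end{proof}

\begin{coro}\label{cor:split}
\textup{(a)} Let $G$ be split, and use the metrics of \cite{CLT2}. If $B^\circ$ satisfies \eqref{abel}, then the counting function of $Y^\circ$ satisfies
\[ N(\omega_Y^{-1},H)\sim\frac{\XX_Y(\kappa_Y)\,\tau(Y)}{(r_Y-1)!}\,H(\log H)^{r_Y-1}. \]

\textup{(b)} If $\Pic\bar B\simeq\Z$ and $B^\circ$ satisfies \textup{(MP)}, then so does $Y^\circ$, for every toric bundle $Y$ over $B$.
\end{coro}
\begin{proof}
For (a), take $\varphi=1$ and use Lemma~\ref{lem:push}. In case (b), all local functions come from $B(\A)$, and (M) follows from (MP) by partial summation.
\end{proof}

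\subsection{The going-down theorem}

For $v\in\fa_B$, put
\[ I_Y(v)=\int_{u\in\fa(v),\ \min u\ge0}e^{-\sigma(u)}\,du . \]
Take $u_0\in\fa(v)$ with $|u_0|\ll|v|$. The domain of integration lies between the two cones $u_0\pm c|v|z_0+C_X$, for a suitable constant $c$. Hence
\begin{equation}\label{eq:I}
I_Y(v)=I_Y(0)\,e^{O(|v|)}.
\end{equation}

\begin{lemm}\label{lem:abelian}
Let $\varphi$ be a local function on $\Omega_Y$. As $s\to0^+$, uniformly in $b\in B(F)$,
\[ \sum_{y\in T_b(F)}\varphi(y)e^{-(1+s)\sigma(h(y))}=\bigl(\pi_*\varphi(b)+o(1)\bigr)\,s^{-r_X}I_Y(sh(b)). \]
\end{lemm}
\begin{proof}
Give $\fa(h(b))$ the measure $e^{-s\sigma(u)}du$, and let $P_R=\{\min u\ge R\}$. The mass of $P_0$ is $s^{-r_X}I_Y(sh(b))$. We must show that $\int e^{-s\sigma}d\rho_b$ is small compared with it. Convolution with a function $\chi\in C_c(\fa_X)$ of integral $1$ multiplies $e^{-s\sigma}$ by a constant $1+O(s)$. By Proposition~\ref{prop:fibre}, it is thus enough to bound the integral of $\eps(\min u)$.

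For $R>0$ we have $P_0+Rz_0\subset P_R$ and $P_{-R}\subset P_0-Rz_0$. So for fixed $R$, the mass of $P_{-R}\setminus P_R$ is $O(sR)$ times that of $P_0$. When $R$ is large, $\eps(\min u)$ is small on $P_R$ and zero outside $P_{-R}$. Let $s\to0$, and then let $R\to\infty$.
\end{proof}

\begin{theo}\label{th:down}
Assume that $h(B^\circ)$ lies in a translate of $C_B$. The following are equivalent:
\begin{enumerate}
\item[(i)] $B^\circ$ satisfies \textup{(M)};
\item[(ii)] $Y^\circ$ satisfies \textup{(MP)} for every toric bundle $Y$ over $B$.
\end{enumerate}
Similarly, \eqref{abel} is equivalent to the conclusion of Corollary~\textup{\ref{cor:split}(a)} for all the bundles $\PP(\cO\oplus A)$, $A\in\Pic B$.
\end{theo}

The assumption holds if the effective cone is generated by finitely many effective divisors which $B^\circ$ avoids.

\begin{proof}
Only the descent remains to be proved. Let $Y_1$ be either $B$ or a toric bundle over $B$, with the convention $I_B=1$. Let $\alpha\in\Lambda_B$. For a large integer $n$, choose $A\in\Pic B$ with $A=n\alpha+O(1)$, and consider the toric bundle
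\[ Y=Y_1\times_B\PP(\cO\oplus A). \]
Its two new boundary divisors differ by $A$, so $I_Y(v)=\frac12e^{-|A(v)|}I_{Y_1}(v)$. Put $K=e^{-\kappa_B}I_Y$. Then $\XX_Y(\kappa_Y)=\int_{C_B}K$. By \eqref{eq:I} for $Y_1$,
\begin{equation}\label{eq:K}
K(v/n)=K(0)\exp\bigl(-|\alpha(v)|+O(|v|/n)\bigr),
\end{equation}
with a constant independent of $n$.

Let $g$ be a local function on $\Omega_B$ which is positive on the image of $\Omega_{Y_1}$ and zero elsewhere. Suppose that, for each such $Y$, we have $g=\pi_*\varphi$ for a function $\varphi\geq0$ satisfying \eqref{eq:MP}. We claim that $g$ has mean $\tau_B(g)$.

By partial summation, $s^{r_Y}Z_Y(\varphi;(1+s)\kappa_Y)$ tends to $\tau_B(g)\XX_Y(\kappa_Y)$. The function $g$ has a positive lower bound on its support, and $T_b(F)$ is empty when $g(b)=0$. So the error in Lemma~\ref{lem:abelian} is a uniform relative error. Summing over $b$ and replacing $s$ by $s/n$, we get
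\[ \lim_{s\to0^+}s^{r_B}\sum_{b\in B^\circ}\frac{g(b)}{H_{\kappa_B}(b)}K(sh(b)/n)=\tau_B(g)\int_{C_B}K(v/n)\,dv . \]
Let $0<\eta<1$, and take $n$ large. On $C_B$ we have $|v|\ll\alpha(v)$. By \eqref{eq:K}, the ratio $K(v/n)/K(0)$ therefore lies between the two functions $e^{-(1\pm\eta)\alpha(v)}$ on $C_B$. By the assumption on $h(B^\circ)$, the same bounds hold at $v=sh(b)$, up to factors $e^{O(s)}$. It follows that $Z_B(g;\kappa_B+s\alpha)$ converges for all $s>0$. It also follows that the upper and lower limits of $s^{r_B}Z_B(g;\kappa_B+s\alpha)$ lie between the numbers
\[ \Bigl(\frac{1-\eta}{1+\eta}\Bigr)^{\pm r_B}\tau_B(g)\,\XX_B(\alpha). \]
Letting $\eta\to0$ proves the claim.

With $Y_1=B$, $\varphi=1$ and the metrics of \cite{CLT2}, the claim gives the last assertion of the theorem. Now assume (ii). Take $Y_1=B$ and $\varphi=1/\pi_*1$, which comes from $Y(\A)$ by Lemma~\ref{lem:push}(b). We find that $1$ has mean $\tau(B)$.

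Next let $\cT$ be a universal torsor of $B$ with a rational point. The torus $S_B$ has a smooth projective equivariant compactification \cite{CHS}, so there is a toric bundle $Y_1$ with open torsor $\cT$. Here $\theta$ is the identity, so $S_{Y_1}$ and $S_Y\simeq S_{Y_1}\times\gm$ are quasi-trivial. Hence $\Omega_Y$ has a single component, which lies above that of $\cT$, and all its local functions come from $Y(\A)$. Taking $\varphi=g/\pi_*1$, we see that $g$ has mean $\tau_B(g)$ whenever $g$ is local, positive on the component of $\cT$ and zero elsewhere. By linearity, positivity is not needed.

The components with a rational point therefore carry the whole mass $\tau(B)$. As every component has positive mass, there are no others. This proves (i).
\end{proof}

\subsection{Arbitrary line bundles and error terms}

\begin{theo}\label{th:all}
Let $Y\to B$ be a toric bundle. If $B^\circ$ satisfies \textup{(R)}, so does $Y^\circ$. Then \eqref{BM} holds on $Y^\circ$, with $\Theta(L)>0$, for every big line bundle $L$ and every adelic metric.

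If $B^\circ$ satisfies \textup{(R$^+$)}, so does $Y^\circ$. For Lipschitz metrics, the height zeta function of $Y^\circ$ then has the meromorphic continuation of Theorem~\textup{\ref{th:count}}, and for every big $L$
\[ N(L,H)=H^{a(L)}P(\log H)+O(H^{a(L)-\delta}),\qquad\deg P=b(L)-1,\quad\delta>0 . \]
\end{theo}
\begin{proof}
By Lemma~\ref{lem:product}, we have $\nu^Y_u=\nu^B_{u_B}\otimes\nu^\cX_{u_J}$ on each component of $\cZ_Y$. By Proposition~\ref{prop:lattice} and Lemma~\ref{lem:stab}(a), the right side is a regular family for the cone $C_B\times\R_+^J$, with interior limit $m_B\otimes dx=m_Y$. It is exponentially regular under (R$^+$). The subspace $\fa_Y$ meets the interior of this cone and cuts out $C_Y$. We conclude by Lemma~\ref{lem:stab}(b) and Theorem~\ref{th:count}.
\end{proof}

Taking $B$ to be a point, we see that the open orbit of any smooth projective toric variety satisfies (M) and (R$^+$). Here is an example where the base need not have any symmetry.

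\begin{coro}
Let $B\subset\PP^n_F$ be a smooth hypersurface of degree $d\ge2$, with $n\ge(d-1)2^d$. Let $Y\supset T$ be a toric bundle over $B$. Then \eqref{BM} holds on $T(F)$ for every big line bundle on $Y$ and every adelic metric. For $\omega_Y^{-1}$ the constant is Peyre's.
\end{coro}
\begin{proof}
We check (R) for $B^\circ=B(F)$. We have $\Pic\bar B=\Z$ and $\kappa_B(u)=(n+1-d)u$, and the universal torsor is the affine cone minus its vertex. Birch's theorem \cite{Bi}, extended to number fields in \cite{Sk,FM}, counts the points of the cone that lie in a dilated box and in a fixed coset of $\mathfrak c^{n+1}$, for any fractional ideal $\mathfrak c$. The main term is given by the product of the local densities. This is the assertion $\nu^B_u\to m_B$, except that primitivity is imposed only at the places of a finite set $\Sigma$.

For a prime $\mathfrak p$, the ideal $\mathfrak{pc}$ is a multiple of one of finitely many ideals by an element of $F^*$ whose archimedean absolute values are all $\asymp(N\mathfrak p)^{1/[F:\Q]}$. By homogeneity, the same theorem shows that the non-zero points divisible by $\mathfrak p$ contribute $O((N\mathfrak p)^{d-n-1})$, uniformly in $u$. Since $n+1-d\ge2$, we may let $\Sigma$ grow.
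\end{proof}

\section{Other structure groups}\label{s:counter}

\subsection{Statement of the theorem}\label{ss:ex}

We work over $\Q$. Let $\mathcal C$ be the plane cubic $y^2+y=x^3-x$. Its point $P_0=(0,0)$ has infinite order. Put $p_i=iP_0$ for $1\le i\le8$ and $p_9=-36P_0$, and let $p_{10}$ be the origin. We view the $p_i$ as lines in $\Q^3$.

Let $B$ be the smooth projective toric surface whose rays are spanned by $(\pm1,0)$, $(0,-1)$ and $(k,1)$ for $0\le k\le20$. Let $\partial B$ be its boundary. The divisors $\Delta_i$ of the rays $(2i,1)$, for $1\le i\le10$, are pairwise disjoint. So the sheaf
\[ \mathcal E=\ker\Bigl(\cO_B^3\to\bigoplus_i(\Q^3/p_i)\otimes\cO_{\Delta_i}\Bigr) \]
is locally free of rank $3$. Let $Y$ be the bundle of lines in $\mathcal E$. It is a twisted product of $\PP^2$ by a Zariski locally trivial $\mathrm{GL}_3$-torsor, and it contains $\gm^2\times\PP^2$ as an open subset. The link between such bundles and blow-ups of the fibre is due to Gonz\'alez, Hering, Payne and S\"u\ss\ \cite{GHPS}.

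\begin{theo}\label{th:counter}
The variety $Y$ is almost Fano. If $Y^\circ\subset Y(\Q)$ is the complement of any thin set, then $N(\omega_Y^{-1},H)\gg H^{1+\delta}$ for some $\delta>0$ and all large $H$.
\end{theo}

\subsection{Proof of the theorem}

Put $\Delta=\sum\Delta_i$, and let $\zeta$ be the class of $\cO_Y(1)$. Since $\det\mathcal E=\cO(-2\Delta)$, we have
\[ \kappa_Y=3\zeta-2\Delta+\partial B=\bigl(\zeta+\tfrac1{10}\partial B\bigr)+\tfrac15(10\zeta-\Delta)+\tfrac9{10}(\partial B-2\Delta). \]
Linear forms on $\Q^3$ give sections of $\zeta$ which embed the general fibre, and $\partial B$ is big on $B$. So the first term is big. A form vanishing on $p_i$ shows that $\zeta-\Delta_i$ is effective, so the second term is effective. The divisor of the ray $(0,-1)$ is linearly equivalent to the sum of those of the rays $(k,1)$, so the third term is effective. Thus $\kappa_Y$ is big, and the rational variety $Y$ is almost Fano.

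\emph{Choice of a curve.} Let $\mathcal N$ be the thin set. There are a dense open set $U\subset\gm^2\times(\PP^2\setminus\{p_i\})$ and finitely many connected finite \'etale covers $Z_k\to U$ of degree at least $2$, such that every point of $\mathcal N\cap U$ lifts to one of them. By Hilbert's irreducibility theorem, there is $t_0\in\gm^2(\Q)$ such that the fibre $U_{t_0}$ is non-empty and all the covers remain connected over it.

Let $R$ be the blow-up of $\PP^2$ at $p_1,\dots,p_{10}$, with exceptional curves $E_i$. Apply Lemma~\ref{lem:curves} to the covers of $U_{t_0}$. We get a curve $\Gamma\simeq\PP^1$ in $R$ with $-K_R\cdot\Gamma=1$, such that no $Z_k$ has a section over $U\cap(\gm^2\times\Gamma)$. So $\mathcal N$ induces a thin subset of $(\gm^2\times\Gamma)(\Q)$.

The map $\Gamma\to\PP^2$ is given by a triple $c=(c_0,c_1,c_2)$ of coprime integral binary forms of degree $d$, and we may assume $c_0\ne0$. Let $g_i$ be an integral binary form, of degree $m_i$, which cuts out $E_i\cap\Gamma$. The $g_i$ are pairwise coprime. Put $n_1=\sum2im_i$ and $n_2=\sum m_i$. Then $n_2=3d-1$, so $n_1\geq n_2\geq2$. Consider the rational map $\mathbb A^4\dashrightarrow Y$ given by
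\begin{equation}\label{eq:param}
(s,y,z)\longmapsto\Bigl(\frac{\prod_ig_i(s)^{2i}}{y},\ \frac{\prod_ig_i(s)}{z},\ [c(s)]\Bigr),\qquad s=(s_0,s_1).
\end{equation}
It is birationally the quotient map onto $\gm^2\times\Gamma$ for the action of $\gm$ with weights $(1,1,n_1,n_2)$. So the inverse image of $\mathcal N$ is thin in $\Q^4$.

\emph{The points.} Let $D$ be a sufficiently divisible integer, so that the whole situation, including the metrics and the coprimality statements, extends over $\Z[1/D]$. Fix a point of $\Z^4$ at which $yzc_0\prod g_i\ne0$. For large $P$, consider the points $(s,y,z)\in\Z^4$ such that:
\begin{itemize}
\item $(s,y,z)$ is congruent to the fixed point modulo a fixed high power of $D$;
\item $(s/P,y/P^{n_1},z/P^{n_2})$ lies in a fixed small real neighbourhood of it;
\item no prime $p\nmid D$ divides both $s_0$ and $s_1$, or two of $y$, $z$ and $\prod g_i(s)$.
\end{itemize}
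There are $\gg P^2$ choices of $s$. Legendre's sieve, applied to $y$ and then to $z$, shows that there are $\gg P^{2+n_1+n_2}(\log P)^{-2}$ points in all. A thin subset of $\Z^4$ has $O(P^{7/2}\log P)$ points in a cube of side $P$, uniformly in the position of the cube (Cohen's large sieve bound, \cite[Ch.~13]{Se}). Covering our box by such cubes, we see that the points which map into $\mathcal N$ are negligible. The point of $\Gamma$ determines $s$ up to sign, so the fibres of \eqref{eq:param} on our set have bounded size.

\emph{Their heights.} We use the anticanonical divisor $3\Pi-2\Delta+\partial B$, where $\Pi$ is the zero divisor of the first coordinate section of $\zeta$. At infinity and at the primes dividing $D$, our points stay in a compact set disjoint from its support. So these local heights are bounded.

Let $p\nmid D$. At most one of the numbers $g_i(s)$, $y$, $z$ is divisible by $p$. The point of $\gm^2$ has valuation
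\[ \sum_iv_p(g_i(s))\,(2i,1)+v_p(y)\,(-1,0)+v_p(z)\,(0,-1). \]
So it meets the divisors of these rays with multiplicities $v_p(g_i(s))$, $v_p(y)$ and $v_p(z)$, and it meets no other boundary divisor. The fibre of $\mathcal E$ at this $\Z_p$-point is $(p_i\otimes\Q_p)\cap\Z_p^3+g_i(s)\Z_p^3$ if $p\mid g_i(s)$, and it is $\Z_p^3$ if $p$ divides no $g_i(s)$. It contains $c(s)$, by the definition of $g_i$. The vector $c(s)$ is primitive in $\Z_p^3$, hence in this fibre. So the multiplicity along $\Pi$ is $v_p(c_0(s))$. Altogether, the height is
\[ \asymp\frac{|c_0(s)|^3\,|yz|}{\prod_i|g_i(s)|}\asymp P^{3d+n_1}=P^{1+n_1+n_2}. \]
The theorem follows, for any positive $\delta<1/(1+n_1+n_2)$.\qed

\appendix
\numberwithin{equation}{section}

\section{Two Tauberian lemmas}

The first lemma is a form of Karamata's theorem in several variables.

\begin{lemm}\label{lem:karamata}
Let $\fa$ have dimension $r$, and let $C\subset\fa$ be a closed convex cone which contains no line. Let $\Lambda$ be the interior of the dual cone. Let $\mu$ be a positive measure on $\fa$ whose Laplace transform $\hat\mu$ is finite on $\Lambda$ and satisfies $\lim_{s\to0^+}s^r\hat\mu(s\beta)=c\int_Ce^{-\beta}$ for all $\beta\in\Lambda$.

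Let $\alpha\in\Lambda$, and let $F_t$ be Borel functions with $F_t\ll e^{-\alpha}$. Assume that, for almost every $v$, $F_t(v')$ tends to a limit $F_\infty(v)$ as $(t,v')\to(\infty,v)$. Then
\[ \lim_{t\to\infty}t^{-r}\int F_t(u/t)\,d\mu(u)=c\int_CF_\infty . \]
\end{lemm}
\begin{proof}
Let $\mu_t$ be the image of $t^{-r}\mu$ under $u\mapsto u/t$. The Laplace transforms of the finite measures $e^{-\alpha}\mu_t$ converge in a neighbourhood of $0$ to that of $ce^{-\alpha}\mathbf 1_C\,dv$. By the continuity theorem for moment generating functions, these measures converge weakly. The limit is absolutely continuous. The extended continuous mapping theorem \cite[Theorem~5.5]{Bil}, applied to the uniformly bounded functions $e^\alpha F_t$, gives the result.
\end{proof}

\begin{lemm}\label{lem:onevar}
Let $\mu$ be a positive Radon measure on $\R$ whose support is bounded below, and let $k\ge1$. Assume that $t^{1-k}\int\psi(x-t)\,d\mu(x)\to c\int\psi$ as $t\to+\infty$, for every $\psi\in C_c(\R)$. Then, for $a>0$,
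\begin{align*}
\int_{x\le t}e^{ax}\,d\mu(x)&=(c/a+o(1))\,e^{at}t^{k-1}&&(t\to+\infty),\\
\int e^{-sx}\,d\mu(x)&=(c\,(k-1)!+o(1))\,s^{-k}&&(s\to0^+).
\end{align*}
\end{lemm}
\begin{proof}
We have $\mu([t,t+1])\ll(1+|t|)^{k-1}$. So the range $x\le t-R$ contributes $O(e^{a(t-R)}t^{k-1})$ to the first integral. For the rest, approximate $e^{ay}\mathbf 1_{[-R,0]}(y)$ from above and below by continuous functions. For the second formula, integrate $\int\psi(x-t)\,d\mu(x)$ against $e^{-st}dt$.
\end{proof}

\section{Rational curves that do not lift}

We keep the notation of \S\ref{ss:ex}, and $R$ is the blow-up of $\PP^2$ at $p_1,\dots,p_{10}$. Lehmann and Tanimoto \cite{LT} prove a statement of the following kind for a different surface. Sorting covers by their ramification along an elliptic fibration is an idea of Corvaja and Zannier \cite{CZ}.

\begin{lemm}\label{lem:curves}
Let $U\subset\PP^2\setminus\{p_1,\dots,p_{10}\}$ be a dense open set. Let $Z_k\to U$ be finitely many connected finite \'etale covers of degree at least $2$. Then there is a curve $\Gamma\simeq\PP^1_\Q$ in $R$, with $-K_R\cdot\Gamma=1$, such that $\Gamma$ meets $U$ and no $Z_k$ has a section over $\Gamma\cap U$.
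\end{lemm}
\begin{proof}
Since $p_1+\dots+p_9=0$ on $\mathcal C$, these nine points are the base points of a pencil of cubics. No three of them are collinear, so every member is geometrically integral. Their blow-up $R_1$ is thus a relatively minimal elliptic surface with integral fibres. The curves $E_1,\dots,E_9$ are sections, and $\mathcal C$ is a smooth fibre.

Let $\gamma$ and $\gamma'$ be the automorphisms of $R_1$ given by translation by $E_1-2E_2+E_3$ and by $E_2-E_1$. On $\mathcal C$, the first acts trivially and the second is translation by $P_0$. The automorphism $\gamma$ has infinite order. Otherwise a multiple of $E_1-2E_2+E_3$ would be equivalent to a combination of fibres, whereas this divisor has self-intersection $-6$.

Let $\varpi:R_1\to\PP^1$ be the projection from $p_1$, and let $L_m$ be its fibre through the point $-mP_0$ of $\mathcal C$. A given fibre occurs for at most two values of $m$. For large $m$, the curve $\Gamma_{m,n}=\gamma^n\gamma'^m(L_m)$ is isomorphic to $\PP^1_\Q$, has anticanonical degree $2$ and passes through $p_{10}$. Its strict transform in $R$ has anticanonical degree $1$. It remains to choose $m$ and $n$.

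A cover which is not geometrically connected has no rational point, so we may discard it. Replace each remaining $Z_k$ by the normalization of $R_1$ in its function field.

Suppose first that $Z_k$ is \'etale outside a finite union of elliptic fibres. Then so are its pull-backs $Z$ by the automorphisms $\gamma^n\gamma'^m$, with the same fibres. Over $\overline\Q$ they fall into finitely many isomorphism classes, since the fundamental group of the complement is finitely generated. We claim that the general fibre of $Z\to R_1\xrightarrow{\varpi}\PP^1$ is irreducible. Otherwise this map factors through a connected cover $C'\to\PP^1$ of degree at least $2$, which is ramified over some point $x$. The surface $R_1\times_{\PP^1}C'$ is irreducible, so $Z$ maps onto it. Therefore $Z\to R_1$ is ramified above the strict transform of the line corresponding to $x$, which has multiplicity one in $\varpi^{-1}(x)$. This curve is not an elliptic fibre, and the claim follows. So we can fix a large $m$ such that no $\Gamma_{m,n}$, $n\in\Z$, lifts to a cover of this first kind.

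By purity of the branch locus, any other $Z_k$ is ramified over the generic elliptic fibre. The geometric components of its generic fibre then have genus at least $2$. By Faltings's theorem for finitely generated fields \cite[Ch.~VI]{FW}, this curve has finitely many points over the field $\Q(L_m)$. The curves $\Gamma_{m,n}$ define pairwise distinct $\Q(L_m)$-points of the generic elliptic fibre. So only finitely many of them lift to $Z_k$, and only finitely many miss $U$. Any large $n$ is suitable.
\end{proof}

\end{document}
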